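\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ball}{\mathbb{B}^d}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[Spectral approximation on the ball]
{A short proof of the spectral approximation theorem on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral approximation, Sobolev orthogonal polynomials, unit ball}

\begin{abstract}
Li and Xu proved that expansions in Sobolev orthogonal polynomials on the unit ball approximate
a function and its derivatives simultaneously, with the optimal order, in $W_p^s(\ball)$,
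$1<p<\infty$. A short proof of their theorem is given, for the same operators and all values
of the parameters. The orthogonal polynomials of order $s$ are obtained from those of order
$s-2$ by inverting the Laplacian, and the error estimate follows by induction. No explicit basis,
fractional Sobolev space or duality argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

The error analysis of a spectral method on the unit ball $\ball$ of $\mathbb{R}^d$ calls for
polynomials that approximate a function and its derivatives at the same time. For the function
alone, the orthogonal expansion in $L^2(\ball)$ gives the optimal order \cite{DX11}, but its
partial sums can lose a factor $n^{1/2}$ in the gradient \cite{F17}. Li and Xu \cite{LX} therefore
expand with respect to the Sobolev inner product
\begin{equation}\label{ip}
 \la f,g\ra_{-s}:=\la\nabla^s f,\nabla^s g\ra_{\ball}
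 +\sum_{k=0}^{\lceil s/2\rceil-1}\lambda_k\la\Delta^k f,\Delta^k g\ra_{\sph},
 \qquad \lambda_k>0,
\end{equation}
where $\nabla^{2m}=\Delta^m$, $\nabla^{2m+1}=\nabla\Delta^m$, and the brackets on the right
are the $L^2$ inner products on the ball and on the sphere.

Let $\CV_j^{-s}$ be the space of polynomials of degree at most $j$ that are orthogonal, for
\eqref{ip}, to all polynomials of degree less than $j$. For $f\in W_p^s(\ball)$, put
$\proj_j^{-s}f:=\sum_Q\la f,Q\ra_{-s}Q$, where $Q$ runs over an orthonormal basis of
$\CV_j^{-s}$. Call $\eta\in C^\infty[0,\infty)$ admissible if $\eta=1$ on $[0,1]$ and
$\eta=0$ on $[2,\infty)$, and set
$$
 S_n^{-s}f:=\sum_{j=0}^n\proj_j^{-s}f,\qquad
 S_{n,\eta}^{-s}f:=\sum_{j\ge0}\eta\Big(\frac jn\Big)\proj_j^{-s}f .
$$
The main theorem of \cite{LX} reads as follows.

\begin{thm}\label{main}
Let $r\ge s\ge1$ be integers, $1<p<\infty$, and $\eta$ admissible. There is a constant $c$
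such that, for all $f\in W_p^r(\ball)$ and $n\ge1$,
$$
 \|f-S_{n,\eta}^{-s}f\|_{W_p^k(\ball)}\le c\,n^{k-r}\|f\|_{W_p^r(\ball)},\qquad k=0,1,\dots,s.
$$
If $p=2$, the same estimate holds for $S_n^{-s}f$.
\end{thm}

The proof in \cite{LX} first constructs an orthogonal basis of $\CV_j^{-s}$ from Jacobi
polynomials with negative parameters, and uses it to show that the projections commute with
$\Delta^{\lfloor s/2\rfloor}$ and with boundary values. The case $k=s$ is then deduced from
elliptic regularity and from approximation in fractional Sobolev spaces on the sphere. The case
$k=0$ requires a duality argument with a boundary value problem of order $2s$, and the other
cases follow by an interpolation inequality. More recently, Figueroa \cite{F23} gave a basis-free
treatment for $s=1$ and $p=2$, with weights and a different lower order term in the inner product.
We are not aware of another proof for $s\ge2$.

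The proof below rests on two observations. Let $\CH_j$ be the space of homogeneous harmonic
polynomials of degree $j$, and let $G$ be the inverse of $\Delta$ with zero boundary values.
The first observation is the recursion
$$
 \CV_j^{-s}=\CH_j\oplus G\,\CV_{j-2}^{2-s},\qquad s\ge2 .
$$
It splits the error into a harmonic part, whose derivatives are errors of ordinary $L^2$
expansions on the ball, and $G$ applied to an error of order $s-2$. Thus no approximation on
the sphere is needed. The second observation is that the error and its gradient are orthogonal
in $L^2(\ball)$ to all polynomials of degree at most $n-2s$. Such functions satisfy a
Poincar\'e inequality with constant $O(1/n)$, and this replaces both the duality argument and the
interpolation.

The description of $\CV_j^{-1}$ that starts the recursion is due to Xu \cite{X08}, and
$\CV_j^{-2}$ was described by Pi\~nar and Xu \cite{PX}, building on \cite{X06}. The recursion is
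a basis-free counterpart of the commutation relations of \cite{LX}, and the idea of combining
such relations with regularity for the Laplacian comes from that paper. Everything we need about
Sobolev orthogonal polynomials is proved here. Apart from basic properties of Sobolev spaces, we
quote three standard results, all older than \cite{LX}: Ces\`aro summability on the ball,
Jackson's inequality in $L^p$, and the $L^p$ estimate for Poisson's equation.

Section 2 states these results and draws two consequences. Section 3 describes the spaces
$\CV_j^{-s}$. Section 4 contains the proof of Theorem \ref{main}, followed by a refinement
in terms of best approximation.

\section{Preliminaries}

Let $\Pi_n$ be the space of polynomials of degree at most $n$ in $d$ variables, and let
$\phi(x):=1-\|x\|^2$. Let $\CV_j^0$ and $\CV_j^1$ be the spaces of orthogonal polynomials of
degree $j$ on $\ball$ for the weights $1$ and $\phi$, respectively. We write
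$\la\cdot,\cdot\ra_0:=\la\cdot,\cdot\ra_{\ball}$, so that $\proj_j^{-s}$ and $S_{n,\eta}^{-s}$
are also defined for $s=0$. Polynomial spaces of negative degree are $\{0\}$. The symbol $\perp$
always refers to $L^2(\ball)$. With $\|\cdot\|_p$ the norm of $L^p(\ball)$, put
$$
 |f|_{k,p}:=\sum_{|\alpha|=k}\|\partial^\alpha f\|_p,\qquad
 \|f\|_{k,p}:=\sum_{l=0}^k|f|_{l,p},\qquad
 E_n(f)_p:=\inf_{P\in\Pi_n}\|f-P\|_p .
$$

Throughout, $1<p<\infty$, and \emph{either $\eta$ is admissible, or $p=2$ and $\eta$ is the
characteristic function of $[0,1]$}. In the second case $S_{n,\eta}^{-s}=S_n^{-s}$, so the two
assertions of Theorem \ref{main} are proved together. Constants $c$ do not depend on the
functions or on the degrees.

\subsection{Harmonic polynomials and the Dirichlet problem}

We recall a classical argument (cf.\ \cite[Chapter 5]{ABR}). The map
$\Delta:\phi\Pi_{n-2}\to\Pi_{n-2}$ is injective by the maximum principle, hence bijective.
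Its inverse $G$ is thus defined on all polynomials, and $G\Pi_{n-2}=\phi\Pi_{n-2}$.
For $f\in\Pi_n$ the polynomial $f-G\Delta f$ is harmonic, and so are its homogeneous parts. Hence
\begin{equation}\label{dec}
 \Pi_n=\CH_0\oplus\dots\oplus\CH_n\oplus\phi\Pi_{n-2}.
\end{equation}
The spaces $\CH_j$ are mutually orthogonal on $\sph$, so \eqref{dec} shows that $\CH_j$ is
orthogonal to $\Pi_{j-1}$ on $\sph$. Integration in polar coordinates gives
$\CH_j\subset\CV_j^0$, and therefore
\begin{equation}\label{harm}
 \partial^\alpha\CH_j\subset\CH_{j-|\alpha|}\subset\CV^0_{j-|\alpha|}.
\end{equation}
Since $Gu$ and $Gv$ vanish on $\sph$, Green's identity gives
\begin{equation}\label{sym}
 \la Gu,v\ra_{\ball}=\la Gu,\Delta Gv\ra_{\ball}=\la\Delta Gu,Gv\ra_{\ball}=\la u,Gv\ra_{\ball}.
\end{equation}
Finally, for $k\in\NN_0$ the Laplacian is an isomorphism from
$\{u\in W_p^{k+2}(\ball):u|_{\sph}=0\}$ onto $W_p^k(\ball)$
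\cite[Theorems 9.15 and 9.19]{GT}. We use this only in the form
\begin{equation}\label{ell}
 \|Gg\|_{k+2,p}\le c\,\|g\|_{k,p}\qquad\text{for every polynomial } g.
\end{equation}

\subsection{Approximation in $L^p(\ball)$}

Jackson's inequality (see, for example, \cite[Corollary 5.4]{DX11}) states that
\begin{equation}\label{jack}
 E_n(f)_p\le c\,n^{-r}\|f\|_{r,p},\qquad f\in W_p^r(\ball),\quad r\in\NN_0,\quad n\ge1.
\end{equation}
By \cite{X99}, the $(C,\delta)$ means of the expansion in $L^2(\ball)$ are uniformly bounded on
$C(\ball)$ when $\delta>d/2$. Their kernels are symmetric, so they are uniformly bounded on
$L^p(\ball)$ as well. For $\delta=d$ this says that
\begin{equation}\label{ces}
 \|\sigma_jf\|_p\le c\,\|f\|_p,\qquad
 \sigma_j:=\binom{j+d}{d}^{-1}\sum_{i=0}^j\binom{j-i+d}{d}\proj_i^0 .
\end{equation}

Differentiation shifts the degree, so we allow a shift in the cut-off function.
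For $s,a\in\NN_0$ define the remainder, with its dependence on $n$ suppressed, by
$$
 R_a^{-s}f:=f-\sum_{j\ge0}\eta\Big(\frac{j+a}{n}\Big)\proj_j^{-s}f .
$$
Thus $R_0^{-s}f=f-S_{n,\eta}^{-s}f$. If $f$ is a polynomial, then
\begin{equation}\label{rem}
 R_a^{-s}f=\sum_{j\ge0}\Big[1-\eta\Big(\frac{j+a}{n}\Big)\Big]\proj_j^{-s}f
\end{equation}
is a finite sum in which only terms with $j>n-a$ occur. The next lemma is the usual argument for
de la Vall\'ee Poussin means (cf.\ \cite{DaiX}).

\begin{lem}\label{base}
Let $a,r\in\NN_0$. For $f\in W_p^r(\ball)$ and $n\ge1$,
$$
 \|R_a^0f\|_p\le c\,E_{n-a}(f)_p\le c\,n^{-r}\|f\|_{r,p}.
$$
\end{lem}

\begin{proof}
Let $\theta_j:=\eta((j+a)/n)$ and $\triangle\theta_j:=\theta_j-\theta_{j+1}$. If $\eta$ is
admissible, summing by parts $d+1$ times gives
$$
 I-R_a^0=\sum_{j\ge0}\theta_j\proj_j^0=\sum_{j=0}^{2n}\binom{j+d}{d}(\triangle^{d+1}\theta_j)\,\sigma_j .
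$$
Here $|\triangle^{d+1}\theta_j|\le n^{-d-1}\|\eta^{(d+1)}\|_\infty$ and $\binom{j+d}{d}\le c\,n^d$,
so $R_a^0$ is bounded on $L^p(\ball)$, uniformly in $n$, by \eqref{ces}. If $p=2$ and $\eta$ is the
characteristic function, $R_a^0$ is an orthogonal projection and the same is true. Since $R_a^0$
annihilates $\Pi_{n-a}$, the first inequality follows. The second follows from \eqref{jack} if
$n>2a$, and from $E_{n-a}(f)_p\le\|f\|_p$ otherwise.
\end{proof}

As a consequence we obtain an inequality of Bohr--Favard type.

\begin{lem}\label{poin}
There is an $m_0$ such that, if $m\ge m_0$, $g\in W_p^1(\ball)$ and $g\perp\Pi_m$, then
$\|g\|_p\le c\,m^{-1}|g|_{1,p}$.
\end{lem}

\begin{proof}
With $n=\lfloor m/2\rfloor$ we have $R_0^0g=g$. Lemma \ref{base} gives
$\|g\|_p\le c\,m^{-1}(\|g\|_p+|g|_{1,p})$, and for large $m$ the first term on the right can be
absorbed into the left side.
\end{proof}

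\section{Structure of the Sobolev orthogonal polynomials}

For $s\ge2$, the definition \eqref{ip} can be written as
\begin{equation}\label{iprec}
 \la f,g\ra_{-s}=\lambda_0\la f,g\ra_{\sph}+\la\Delta f,\Delta g\ra_{2-s},
\end{equation}
where the last inner product has the parameters $\lambda_1,\lambda_2,\dots$. The orthogonal
polynomials inherit this recursion.

\begin{prop}\label{struct}
For $j\ge0$,
\begin{equation}\label{rec}
 \CV_j^{-1}=\CH_j\oplus\phi\,\CV_{j-2}^1,\qquad
 \CV_j^{-s}=\CH_j\oplus G\,\CV_{j-2}^{2-s}\quad(s\ge2).
\end{equation}
In particular, these spaces do not depend on the $\lambda_k$. Moreover,
\begin{equation}\label{grad}
 \partial_i\CV_j^{-1}\subset\CV_{j-1}^0,\qquad 1\le i\le d.
\end{equation}
\end{prop}

\begin{proof}
Fix $s\ge1$ and let $U_j$ be the space that \eqref{rec} asserts to be $\CV_j^{-s}$. By \eqref{dec} and
$G\Pi_{n-2}=\phi\Pi_{n-2}$, we have $U_0+\dots+U_n=\Pi_n$ for every $n$. So it is enough to show
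that the $U_j$ are mutually orthogonal for $\la\cdot,\cdot\ra_{-s}$. They are mutually orthogonal
on $\sph$, since each element of $U_j$ agrees there with an element of $\CH_j$.

If $s\ge2$, then $\Delta U_j=\CV_{j-2}^{2-s}$, and the orthogonality follows from \eqref{iprec}.
If $s=1$, then for $q\in\CV_{j-2}^1$ and $v\in\Pi_{j-2}$,
$$
 \la\partial_i(\phi q),v\ra_{\ball}=-\la\phi q,\partial_iv\ra_{\ball}=0 .
$$
Together with \eqref{harm}, this shows that $\partial_iU_j\subset\CV_{j-1}^0$, which gives both
the orthogonality and \eqref{grad}.
\end{proof}

\begin{cor}\label{comm}
Let $f,g,h$ be polynomials, with $h$ harmonic, and let $a\in\NN_0$. Then
\begin{align}
 \partial_iR_a^{-1}f&=R_{a+1}^0\,\partial_if,\label{c1}\\
 \partial^\alpha R_a^0h&=R_{a+|\alpha|}^0\,\partial^\alpha h,\label{c2}\\
 R_a^{-s}(h+Gg)&=R_a^0h+G\,R_{a+2}^{2-s}g,\qquad s\ge2.\label{c3}
\end{align}
\end{cor}

\begin{proof}
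By linearity, we may assume that $f\in\CV_j^{-1}$, $h\in\CH_j$ and $g\in\CV_{j-2}^{2-s}$. By
\eqref{grad}, \eqref{harm} and \eqref{rec}, each operator $R$ above then acts on its argument as
multiplication by $1-\eta((j+a)/n)$.
\end{proof}

Although $\CV_j^{-s}$ is defined by Sobolev orthogonality, it retains most of the ordinary
orthogonality.

\begin{lem}\label{quasi}
If $s\ge1$ and $Q\in\CV_j^{-s}$, then $Q\perp\Pi_{j-2s-1}$ and $\partial_iQ\perp\Pi_{j-2s}$ for
$1\le i\le d$.
\end{lem}

\begin{proof}
Both claims hold for $Q\in\CH_j$ by \eqref{harm}, so let $Q$ belong to the second summand in
\eqref{rec}. The first claim is clear for $s=1$, and it also holds for $s=0$ by the definition of
$\CV_j^0$. For $s\ge2$, write $Q=Gq$ with $q\in\CV_{j-2}^{2-s}$. By induction,
$q\perp\Pi_{j-2s+1}$. If $v\in\Pi_{j-2s-1}$, then $Gv\in\Pi_{j-2s+1}$, and \eqref{sym} gives
$\la Q,v\ra_{\ball}=\la q,Gv\ra_{\ball}=0$. The second claim follows from the first, because
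$Q$ vanishes on $\sph$ and so $\la\partial_iQ,v\ra_{\ball}=-\la Q,\partial_iv\ra_{\ball}$.
\end{proof}

\section{Approximation in the Sobolev space}

\subsection{Main results}

Theorem \ref{main} is the case $a=0$ of the following statement, which is suited to induction.

\begin{thm}\label{shift}
Let $a,k,s,r\in\NN_0$ with $k\le s\le r$. For $f\in W_p^r(\ball)$ and $n\ge1$,
\begin{equation}\label{goal}
 |R_a^{-s}f|_{k,p}\le c\,n^{k-r}\|f\|_{r,p}.
\end{equation}
\end{thm}

The error can also be bounded by the best approximation of the derivatives of order $s$.
Bounds of this kind are given in \cite{LX} for $s=1$, and in \cite{X16} for an interval.
The next result is a supplement and is not used for Theorem \ref{main}.

\begin{cor}\label{best}
Let $s\ge1$, $n\ge s+2$ and $m=\lfloor(n-s)/2\rfloor$. For $f\in W_p^s(\ball)$,
$$
 \|f-S_{n,\eta}^{-s}f\|_{k,p}\le c\,n^{k-s}\sum_{|\alpha|=s}E_m(\partial^\alpha f)_p,
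 \qquad k=0,1,\dots,s.
$$
\end{cor}

\subsection{Proof of Theorem \ref{shift}}

We use induction on $s$, for all $a$, $k$ and $r$ at once. The case $s=0$ is Lemma \ref{base},
so let $s\ge1$.

The boundary terms in \eqref{ip} involve derivatives of order at most $s-1$. By the trace
inequality $\|u\|_{L^p(\sph)}\le c\,\|u\|_{1,p}$, the operator $R_a^{-s}$ is therefore bounded on
$W_p^s(\ball)$ for each fixed $n$. Hence we may assume that $n$ is large and, since polynomials are
dense in $W_p^r(\ball)$, that $f$ is a polynomial. Put $e:=R_a^{-s}f$.

By \eqref{rem} and Lemma \ref{quasi}, $e$ and all $\partial_ie$ are orthogonal to $\Pi_{n-a-2s}$.
Lemma \ref{poin} gives
\begin{equation}\label{low}
 \|e\|_p\le c\,n^{-1}|e|_{1,p},\qquad |e|_{1,p}\le c\,n^{-1}|e|_{2,p}.
\end{equation}
It thus remains to prove \eqref{goal} for $k=1$ when $s=1$, and for $2\le k\le s$ when $s\ge2$.

If $s=1$, then \eqref{c1} and Lemma \ref{base} give
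$$
 \|\partial_ie\|_p=\|R_{a+1}^0\,\partial_if\|_p\le c\,n^{1-r}\|\partial_if\|_{r-1,p}
 \le c\,n^{1-r}\|f\|_{r,p}.
$$

If $s\ge2$, write $f=h+Gg$, where $g=\Delta f$ and $h$ is a harmonic polynomial. We have
$\|g\|_{r-2,p}\le c\,\|f\|_{r,p}$, and hence $\|h\|_{r,p}\le c\,\|f\|_{r,p}$ by \eqref{ell}.
Let $|\alpha|=k$ with $2\le k\le s$. By \eqref{c3} and \eqref{c2},
$$
 \partial^\alpha e=R_{a+k}^0\,\partial^\alpha h+\partial^\alpha G\,R_{a+2}^{2-s}g .
$$
Lemma \ref{base} bounds the first term:
$$
 \|R_{a+k}^0\,\partial^\alpha h\|_p\le c\,n^{k-r}\|\partial^\alpha h\|_{r-k,p}
 \le c\,n^{k-r}\|f\|_{r,p}.
$$
The second is bounded by \eqref{ell} and the induction hypothesis for $s-2$:
$$
 \|\partial^\alpha G\,R_{a+2}^{2-s}g\|_p\le c\,\|R_{a+2}^{2-s}g\|_{k-2,p}
 \le c\,n^{(k-2)-(r-2)}\|g\|_{r-2,p}\le c\,n^{k-r}\|f\|_{r,p}.
$$
This proves \eqref{goal}. Taking $a=0$ and adding the estimates for the seminorms of order
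at most $k$, we obtain Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{best}}

By density we may again assume that $f$ is a polynomial. Let $T:=S_{m,\eta}^0$. For every
polynomial $g$, \eqref{grad} gives $\proj_j^0\partial_ig=\partial_i\proj_{j+1}^{-1}g$, so that
$\partial_lT\partial_ig=\partial_iT\partial_lg$. Repeating this exchange shows that, for
$|\alpha|=s$, the polynomial $\partial^\beta T\partial^\alpha f$ depends only on $\alpha+\beta$.
We can therefore define a polynomial $u$, up to terms of degree less than $s$, by its Taylor
coefficients
$$
 \partial^{\alpha+\beta}u(0):=\partial^\beta T\partial^\alpha f(0),\qquad |\alpha|=s,\quad\beta\in\NN_0^d .
$$
Then $\partial^\alpha u=T\partial^\alpha f$ for $|\alpha|=s$, and $u\in\Pi_{2m+s}\subset\Pi_n$.
Choose the terms of degree less than $s$ so that $\partial^\gamma(f-u)$ has mean zero on $\ball$
for all $|\gamma|<s$. The ordinary Poincar\'e inequality and Lemma \ref{base} give
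$$
 \|f-u\|_{s,p}\le c\,|f-u|_{s,p}=c\sum_{|\alpha|=s}\|\partial^\alpha f-T\partial^\alpha f\|_p
 \le c\sum_{|\alpha|=s}E_m(\partial^\alpha f)_p .
$$
Since $S_{n,\eta}^{-s}u=u$, it remains to apply Theorem \ref{main} to $f-u$ with $r=s$. \qed

\end{document}
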